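\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\L{\Lambda}
\def\x{\bm{x}}
\def\y{\bm{y}}
\def\z{\bm{z}}
\def\w{\bm{w}}
\def\h{\bm{h}}
\def\e{\bm{e}}
\def\a{\bm{a}}
\def\B{\bm{B}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Rational points on quadrics by parity]
{Uniform bounds for rational points on quadrics by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comtat proved that a smooth quadric surface over $\Q$ has $O(B^2\log B)$
rational points of height at most $B$, and $O(B^2)$ if its discriminant is
not a square, with absolute implied constants. We give a short, self-contained
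proof by a descent modulo $2$. It also gives his bound, in any number of
variables, for the points of a box that lie on no rational line of the quadric.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q\in\Z[x_1,\dots,x_n]$ be a quadratic form, and write $N(Q,B)$ for the
number of its primitive zeros $\x\in\Z^n$ with $\max_i|x_i|\le B$. We seek
upper bounds for $N(Q,B)$ in which the coefficients of $Q$ play no part.

For a fixed non-singular isotropic form in four variables, Heath-Brown's
asymptotic formulae \cite[Theorems 6 and 7]{Circle} show that $N(Q,B)$ has
order $B^2\log B$ or $B^2$, according as $\disc(Q)$ is or is not a square. He
also proved the uniform bound $O_\epsilon(B^{2+\epsilon})$ for such forms
\cite[Theorem 2]{Density}. Browning and Heath-Brown
\cite[Conjecture 1.2]{Surfaces} conjectured the following sharp version, and
Comtat \cite{Comtat} proved it.

\begin{theorem}\label{main}
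For all $B\ge2$ and all non-singular quadratic forms
$Q\in\Z[x_1,\dots,x_4]$ we have, with an absolute implied constant,
$$
N(Q,B)\ll
\begin{cases}
B^2 & \text{if $\disc(Q)$ is not a square,}\\
B^2\log B & \text{if $\disc(Q)$ is a square.}
\end{cases}
$$
\end{theorem}

Our purpose is to give a simpler proof. The constants come out explicitly: in
the first case we obtain $N(Q,B)\le3200B^2$. For bounds of a different kind,
which improve as the discriminant grows, see \cite{Surfaces} and the recent
work of Browning and Verzobio \cite{BV}.

We also recover the second theorem of \cite{Comtat}. Given
$\B=(B_1,\dots,B_n)$, let $N_1(Q,\B)$ count the primitive zeros of $Q$ in the
box $|x_i|\le B_i$ through which no $\Q$-line of the projective quadric $Q=0$
passes.

\begin{theorem}\label{boxes}
For every quadratic form $Q\in\Z[x_1,\dots,x_n]$ with $n\ge3$, and all
$B_1,\dots,B_n\ge1$, we have $N_1(Q,\B)\ll_n V^{(n-2)/n}$, where
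$V=B_1\cdots B_n$.
\end{theorem}

Comtat's proof, the only earlier one known to us, rests on three counting
results. Two are due to Browning and Heath-Brown, namely a bound for conics
and a covering by lattices of lower rank with control of their determinants
\cite[Theorem 6 and Lemma 8]{Hypersurfaces}. The third is Walsh's theorem on
curves \cite{Walsh}. The proof also needs a reduction to forms with small
coefficients, the theory of successive minima, and a summation over the least
odd prime not dividing $\nabla Q(\x)$.

We use none of these. We measure a set of zeros by the largest determinant of
$n$ of its elements, so that we can change the lattice and rescale the form
freely. Under a parity condition, the set splits into at most $2^{n-2}$
classes modulo $2$. Each class lies in a sublattice of index $2^n$, where it
satisfies \emph{the same condition} for the form $Q/4$. This gives the exponent
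$(n-2)/n$ by induction, with no loss. The zeros that fail the condition lie in
a sublattice of index $2$, and are also handled by induction.

Several ideas are borrowed. The sublattice of index $2^n$ is a special case of
\cite[Lemma 7]{Hypersurfaces}. The plan of refining residue classes until they
fall into hyperplanes, and then inducting on the dimension, comes from the
same paper. It was Comtat's idea to treat the failure of a local
non-degeneracy condition as a lattice constraint. Our final sum over lines
follows \cite{Surfaces,Comtat}, with a plane section in place of the variety
of lines. Lastly, the passage to $Q/4$ is a $2$-adic analogue of parabolic
rescaling in harmonic analysis, and the statement of Proposition~\ref{key} is
modelled on Andrews' bound for the number of vertices of a lattice polytope in
terms of its volume \cite{Andrews}.

\section{Preliminaries}

Let $Q$ be a quadratic form, possibly singular, on a $\Q$-vector space $E$ of
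dimension $n\ge2$, and put
$$\pair{\x}{\y}=Q(\x+\y)-Q(\x)-Q(\y).$$
If $\x$ and $\y$ are zeros of $Q$, then $\pair{\x}{\x}=0$ and
\begin{equation}\label{secant}
Q(s\x+t\y)=st\pair{\x}{\y}.
\end{equation}
We call a set of zeros \emph{separated} if $\pair{\x}{\y}\ne0$ for any two
distinct elements $\x,\y$. By \eqref{secant}, this means that no two of them
are proportional or lie on a common $\Q$-line of the quadric.

Let $\L\subset E$ be a lattice of rank $n$. For a finite set $S\subset\L$ that
spans $E$, define the positive integer
$$\Delta(S,\L)=\max_{\x_1,\dots,\x_n\in S}|\det(\x_1,\dots,\x_n)|,$$
the determinants being computed in any basis of $\L$. If $S$ is contained in a
sublattice $\L'\subset\L$, then
\begin{equation}\label{index}
\Delta(S,\L')=\Delta(S,\L)/[\L:\L'].
\end{equation}

Given a set $S\subset\L$ of zeros of $Q$, we say that the triple $(S,\L,Q)$ is
\emph{odd} if $Q(\L)\subset\Z$ and there is a zero $\w\in\L$ of $Q$ such that
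$\pair{\x}{\w}$ is odd for every $\x\in S$.

\begin{lemma}\label{parity}
Let $(S,\L,Q)$ be odd. Then $S$ meets at most $2^{n-2}$ classes of $\L/2\L$.
If $T$ is the part of $S$ in one of these classes, there is a sublattice
$\L'\subset\L$ of index $2^n$, containing $T$, such that $(T,\L',Q/4)$ is odd.
\end{lemma}

\begin{proof}
We may assume that $S$ is non-empty. The parities of $Q(\y)$ and
$\pair{\y}{\w}$ depend only on the class of $\y$ modulo $2\L$, and
$\pair{\y}{\w}$ is odd on $2^{n-1}$ classes. Translation by $\w$ permutes
these classes and changes the parity of $Q$, since
$Q(\y+\w)=Q(\y)+\pair{\y}{\w}$. So $Q$ is even on exactly $2^{n-2}$ of them,
which proves the first assertion.

Now fix $\x\in T$ and set
$$\Gamma=\{\h\in\L:\pair{\x}{\h}\text{ is even}\},\qquad \L'=\Z\x+2\Gamma.$$
As $\w\notin\Gamma$, the lattices $\Gamma$ and $2\Gamma$ have index $2$ and
$2^{n+1}$ in $\L$. We have $\x\in\Gamma$, while $\x\notin2\L$ because
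$\pair{\x}{\w}$ is odd. Hence $[\L':2\Gamma]=2$ and $[\L:\L']=2^n$.

For $s\in\Z$ and $\h\in\L$ we have
$$Q(s\x+2\h)=2s\pair{\x}{\h}+4Q(\h).$$
This shows that $Q(\L')\subset4\Z$. It also shows that a zero $\x+2\h$ must
have $\h\in\Gamma$, so that $T\subset\L'$. Finally, the zero $4\w$ lies in
$2\Gamma\subset\L'$, and its pairing with $\y\in T$ for the form $Q/4$ is the
odd integer $\pair{\y}{\w}$.
\end{proof}

To count the points on a line we use a standard fact; compare
\cite[Lemma 4]{Hypersurfaces}.

\begin{lemma}\label{disc}
If a lattice of covolume $d$ in a Euclidean plane contains $m\ge2$ pairwise
non-proportional vectors of length at most $R$, then $m\le\pi R^2/d$.
\end{lemma}

\begin{proof}
Arrange these vectors and their negatives in cyclic order about the origin.
Consecutive vectors form with the origin $2m$ triangles with disjoint
interiors. Each has area at least $d/2$ and lies in the disc of radius $R$.
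\end{proof}

\section{Proof of Theorem \ref{boxes}}

Put $c_2=2$ and $c_n=5\cdot2^{n-2}c_{n-1}$ for $n\ge3$, so that $c_3=20$ and
$c_4=400$.

\begin{proposition}\label{key}
Let $Q$ be a quadratic form on a $\Q$-vector space $E$ of dimension $n\ge2$,
and let $\L\subset E$ be a lattice of rank $n$. If $S\subset\L$ is a finite
separated set of zeros of $Q$ that spans $E$, then
$$\#S\le c_n\,\Delta(S,\L)^{(n-2)/n}.$$
\end{proposition}

\begin{proof}
When $n=2$, take a basis $\x,\y\in S$ of $E$. By \eqref{secant} every zero is
a multiple of $\x$ or of $\y$, so $\#S=2$. Now let $n\ge3$ and assume the
result in dimension $n-1$. Write $\Delta=\Delta(S,\L)$ and $\alpha=(n-2)/n$.

\medskip
\noindent\emph{Step 1. If $T\subset S$ does not span $E$, then
$\#T\le c_{n-1}\Delta^\alpha$.}

After adding elements of $S$ to $T$, we may suppose that $T$ spans a
hyperplane $W$. Extend a basis of $\L\cap W$ to a basis of $\L$, and choose
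$\z\in S\setminus W$. The last coordinate of $\z$ is a non-zero integer, so
appending $\z$ to any $n-1$ elements of $T$ shows that
$\Delta(T,\L\cap W)\le\Delta$. Therefore
$\#T\le c_{n-1}\Delta^{(n-3)/(n-1)}\le c_{n-1}\Delta^\alpha$.

\medskip
\noindent\emph{Step 2. If $(S,\L,Q)$ is odd, then
$\#S\le2^{n-2}c_{n-1}\Delta^\alpha$.}

We prove this for all odd triples satisfying the hypotheses of the
proposition, by strong induction on the positive integer $\Delta$. It is
enough to show that each of the at most $2^{n-2}$ sets $T$ in
Lemma~\ref{parity} has $\#T\le c_{n-1}\Delta^\alpha$. If $T$ does not span
$E$, this is Step~1. If it does, then $\Delta(T,\L')\le\Delta/2^n$ by
\eqref{index}, and the induction hypothesis for $(T,\L',Q/4)$ gives
$$\#T\le2^{n-2}c_{n-1}(\Delta/2^n)^\alpha=c_{n-1}\Delta^\alpha.$$

\medskip
\noindent\emph{Step 3. In general, $\#S\le c_n\Delta^\alpha$.}

Again we use strong induction on $\Delta$. We may suppose that $S$ generates
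$\L$, since passing to the lattice it generates does not increase $\Delta$. The
numbers $\pair{\x}{\y}$ with $\x,\y\in S$ are not all zero, so we may rescale
$Q$ to make them integers with greatest common divisor $1$. Then
$Q(\L)\subset\Z$, because
$$Q\Big(\sum_i s_i\x_i\Big)=\sum_{i<j}s_is_j\pair{\x_i}{\x_j}
\qquad(\x_i\in S,\ s_i\in\Z).$$
Choose $\w\in S$ having odd pairing with some element of $S$. The lattice
$$\L_0=\{\x\in\L:\pair{\x}{\w}\text{ is even}\}$$
has index $2$ in $\L$. Put $S_0=S\cap\L_0$ and $S_1=S\setminus\L_0$.

The triple $(S_1,\L,Q)$ is odd. By Step~2 if $S_1$ spans $E$, and by Step~1
otherwise,
$$\#S_1\le2^{n-2}c_{n-1}\Delta^\alpha=\tfrac15c_n\Delta^\alpha.$$
If $S_0$ spans $E$, then $\Delta(S_0,\L_0)\le\Delta/2$ by \eqref{index}. Since
$2^{-\alpha}\le2^{-1/3}<\frac45$, the induction hypothesis gives
$$\#S_0\le\tfrac45c_n\Delta^\alpha.$$
If $S_0$ does not span $E$, the same bound follows from Step~1. Adding the two
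bounds completes the proof.
\end{proof}

Now let $Q$ be a quadratic form on $\Q^n$, with $n\ge3$. We claim that every
separated set $S\subset\Z^n$ of zeros in a box $|x_i|\le B_i$, with all
$B_i\ge1$, satisfies
\begin{equation}\label{box}
\#S\le c_n\,n^{(n-2)/2}\,V^{(n-2)/n}.
\end{equation}
Let $r$ be the dimension of the span of $S$. If $r\le1$, then $\#S\le1$.
Otherwise, projection onto a suitable set of $r$ coordinates identifies this
span with $\Q^r$, and $S$ with a subset of $\Z^r$. Hadamard's inequality gives
$\Delta(S,\Z^r)\le r^{r/2}V$. By Proposition~\ref{key} we get
$\#S\le c_r\,r^{(r-2)/2}V^{(r-2)/r}$, and this bound increases with $r$. The
claim follows.

Choosing one vector from each pair $\pm\x$ counted by $N_1(Q,\B)$ produces a
separated set. Thus \eqref{box} implies Theorem~\ref{boxes}. \qed

\section{Proof of Theorem \ref{main}}

Let $Q$ be non-singular in four variables, and let $M$ be the matrix of
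$\pair{\cdot}{\cdot}$. Here a \emph{line} means a two-dimensional subspace of
$\Q^4$ on which $Q$ vanishes, and $\|\cdot\|$ is the Euclidean norm.

If a line exists, extend a basis of it to a basis of $\Q^4$. The Gram matrix
then has $2\times2$ blocks
$\left(\begin{smallmatrix}0&A\\A^T&C\end{smallmatrix}\right)$ and determinant
$(\det A)^2$, so $\disc(Q)$ is a square. Hence there are no lines when
$\disc(Q)$ is not a square, and in that case \eqref{box} gives
$$N(Q,B)\le2\cdot400\cdot4B^2=3200B^2.$$

In the remaining case, let $S$ consist of one vector from each pair $\pm\x$
counted by $N(Q,B)$. Call a line \emph{rich} if it contains at least two
elements of $S$. The elements of $S$ on no rich line form a separated set, so
there are $O(B^2)$ of them by \eqref{box}. We count the others by recording
where each rich line meets a fixed conic.

Since $M^{-1}$ is symmetric and non-zero, there is a vector $\a$ of the form
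$\e_i$ or $\e_i+\e_j$ $(i\ne j)$ with $\a^TM^{-1}\a\ne0$, where the $\e_i$ are
the standard basis vectors. The hyperplane $H=\{\x\in\Q^4:\a\cdot\x=0\}$ is
the orthogonal complement for $\pair{\cdot}{\cdot}$ of $M^{-1}\a$, which is
not a zero of $Q$. So $Q$ restricts to a non-singular ternary form on $H$, and
$H$ contains no line.

List the primitive zeros in $H$, up to sign, as $\y_1,\y_2,\dots$ in order of
non-decreasing length. They form a separated set. Deleting the $i$-th
coordinate identifies $H$ with $\Q^3$, so \eqref{box} with $n=3$, applied to
$\y_1,\dots,\y_k$, yields
\begin{equation}\label{conic}
k\ll\|\y_k\|.
\end{equation}
Every line meets $H$ in dimension one, and so contains some $\y_k$. Each
$\y_k$ lies on at most two lines, since these correspond to the projective
zeros of the non-singular binary form induced by $Q$ on $\y_k^\perp/\Q\y_k$.

Let $L$ be a rich line through $\y_k$, and complete $\y_k$ to a basis
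$\y_k,\z$ of $L\cap\Z^4$. As $\z\notin H$, the distance from $\z$ to $\R\y_k$
is at least $|\a\cdot\z|/\|\a\|\ge1/\sqrt2$. The covolume of $L\cap\Z^4$ is
therefore at least $\|\y_k\|/\sqrt2$. Lemma~\ref{disc} with $R=2B$, together
with \eqref{conic}, now gives
$$2\le\#(S\cap L)\ll B^2/k.$$
In particular $k\ll B^2$. Summing over the rich lines, we conclude that
$$N(Q,B)=2\,\#S\ll B^2+\sum_{k\ll B^2}\frac{B^2}{k}\ll B^2\log B,$$
and all the implied constants are absolute. \qed

\end{document}
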